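\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[numbers,sort]{natbib}
\usepackage[colorlinks]{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\newcommand{\val}{\mathsf{val}}
\newcommand{\rev}{\mathsf{rev}}
\newcommand{\opt}{\mathsf{opt}}
\newcommand{\poa}{\mathsf{PoA}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}

\title{Sharp Efficiency Bounds for the Generalized Second-Price Auction\\ with Value Maximizers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study how the price of anarchy of the generalized second-price auction with value maximizers depends on the discount factors $d_1 \ge \dots \ge d_s > 0$. Deng et al.\ (2024) proved a lower bound that is tight in a worst-in-class sense. We prove a bound for all discount factors and all mixed equilibria, which is strictly better than theirs whenever theirs is not already exact. When at least $s$ auctions share the same factors, we show that the price of anarchy is exactly
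\[
    \left(\frac{d_1}{d_2} + \frac{d_1 + \dots + d_s}{d_1 + \dots + d_{s-1}}\right)^{-1}
\]
if the factors are log-concave, if they are log-convex, or if $s \le 3$. The improvement can approach a factor of $3/2$, the largest possible. The formula does not hold for all factors. For a single steep drop after slot $k$ we find the exact limiting value, which is governed by the ratio $d_{2k}/d_{k+1}$.
\end{abstract}

\section{Introduction}

The generalized second-price (GSP) auction is the standard way of selling ranked advertising slots~\citep{edelman,varian}. Its classical theory concerns bidders who maximize value minus payment, and for them the price of anarchy (PoA) is a constant under a no-overbidding assumption~\citep{caragiannis}. Much of today's bidding is done by autobidders, which maximize value subject to a return-on-investment (ROI) constraint~\citep{abm,survey}. Such a bidder can use the surplus from one auction to overpay in another.

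For these \emph{value maximizers}, Deng, Mahdian, Mao, Mirrokni, Zhang and Zuo~\citep{source} showed that GSP has no constant welfare guarantee, and they bounded its PoA in terms of the discount factors. Suppose for now that all auctions have the same \emph{profile} of factors $d_1 \ge \dots \ge d_s > 0$. Write $D_\ell = d_1 + \dots + d_\ell$, $A = d_1/d_2$ and $d_{s+1} = 0$. Their main theorem can be rearranged as
\begin{equation}\label{eq:old}
    \frac{1}{\poa} \le A + 1 + \max_{2 \le p \le s} \frac{d_p - A d_{p+1}}{D_{p-1}}.
\end{equation}
They proved that it is attained by the profiles $(1+x, 1, \dots, 1)$. To our knowledge, \eqref{eq:old} is the best known bound in this model. It leaves open \emph{what the PoA of a given profile is}.

\subsection{Our Results}

Our main result (Theorem~\ref{thm:main}) strengthens \eqref{eq:old} in the same generality: bids are unrestricted, equilibria may be mixed, and different auctions may have different profiles. We also give a hard instance for every profile (Theorem~\ref{thm:hard}). With $m \ge s$ identical auctions, these have two consequences.
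\begin{itemize}
    \item The bound \eqref{eq:old} is exact if and only if its maximum is attained at $p = s$. In every other case our bound is strictly better (Corollary~\ref{cor:compare}).
    \item We have
    \begin{equation}\label{eq:exact}
        \frac{1}{\poa} = \frac{d_1}{d_2} + \frac{D_s}{D_{s-1}}
    \end{equation}
    whenever $d_2, \dots, d_s$ is log-concave, and whenever $d_p/d_{p+1} \le \max\{A, (p-1)^2 + 1\}$ for all $2 \le p \le s/2$ (Corollary~\ref{cor:exact}). This covers all profiles with at most three slots, and all uniform, linear, geometric and power-law profiles.
\end{itemize}
For example, for the profile $(1,1,\delta)$ with small $\delta$, \eqref{eq:old} guarantees $1/(3-\delta)$, while the true value is $1/(2+\delta/2)$. No gap can exceed this limiting factor of $3/2$, since the right side of \eqref{eq:old} is at most $A+2$ and $1/\poa \ge A+1 \ge 2$.

It is natural to conjecture that \eqref{eq:exact} holds for all profiles. We disprove this already for four slots. Suppose the slots after slot $k$ are scaled by $\delta$, the earlier drops are mild, and $m \ge 2s$. Theorem~\ref{thm:cliff} shows that
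\[
    \lim_{\delta \to 0} \frac{1}{\poa} = \frac{d_1}{d_2} + \frac{D_k}{D_k - d_k\, d_{2k}/d_{k+1}}.
\]
Thus a steep drop is harmful in the limit exactly when it is followed by $k$ slots of comparable quality. For the remaining profiles, in which a steep drop is followed by a milder one, we do not determine the exact value away from this limit.

\subsection{Further Related Work}

\citet{abm} introduced the PoA question for autobidders and used duality to describe optimal bids. Under uniform bidding, GSP has PoA $1/2$~\citep{towards}, and \citet{shopping} extend this to bidders who may win several slots. \citet{kroll} bound the liquid welfare of GSP with budgets under a no-overbidding condition. Neither restriction is imposed in~\citep{source} or here. For first-price auctions with autobidders, see~\citep{liaw,fpa,colini}.

Several of our tools have precedents. Trading value against payment goes back to~\citep{abm}. Writing revenue as an integral over bid thresholds is in the spirit of revenue covering~\citep{hht}. Looking at the bottom of the bid supports is standard for mixed equilibria~\citep{baye}, and Lemma~\ref{lem:ratio} adapts the usual pairing argument of total positivity~\citep{karlin}. Our hard instances fund wasteful bids through side auctions, a device taken from~\citep{source}.

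\section{Preliminaries}

\paragraph{Ad auctions.}
We use the model of~\citep{source}. There are $n$ bidders and $m$ auctions, and bidder $i$ has value $v_{i,j} \ge 0$ in auction $j$. The profile $d_j$ of auction $j$ consists of discount factors $d_{j,1} \ge \dots \ge d_{j,s_j} > 0$. We assume $s_j \ge 2$, as otherwise the bound of~\citep{source} is $0$. Put $d_{j,\ell} = 0$ for $\ell > s_j$, and
\[
    D_{j,\ell} = \sum_{1 \le \ell' \le \ell} d_{j,\ell'}, \qquad A = \max_j \frac{d_{j,1}}{d_{j,2}}.
\]
Empty sums are $0$, and $y_+ = \max\{y,0\}$. We drop the index $j$ when the auction is fixed.

\paragraph{The generalized second-price auction.}
Bids lie in $[0,\infty]$, and ties are broken by a fixed order of the bidders. The $\ell$-th highest bidder $i$ receives value $\val_{i,j} = v_{i,j} d_{j,\ell}$ and pays $d_{j,\ell}$ times the next bid, with $0 \cdot \infty = 0$. As in~\citep{source}, infinite bids are used only in the hard instances. We may add bidders who have no value, bid $0$ and lose all ties, so we assume $n > s_j$.

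\paragraph{Equilibria and the price of anarchy.}
A strategy is a distribution over bid vectors, and different bidders randomize independently. A strategy is \emph{feasible} if its expected total payment is at most its expected total value. In an equilibrium, each bidder's strategy maximizes her expected value among her feasible strategies. Let $\rev_j$ be the expected revenue of auction $j$, and let $\opt_j$ be its optimal welfare. For given profiles, $\poa$ is the infimum of $\sum_{i,j} \bE[\val_{i,j}] / \sum_j \opt_j$ over all values and all equilibria. For nonidentical profiles, the bound of~\citep{source} is \eqref{eq:old} with the maximum also taken over $j$.

\section{The Analysis at a Glance}

\paragraph{What the existing approach misses.}
The proof of \eqref{eq:old} uses a single deviation, namely bidding one's value. Consider the profile $(1,1,\delta)$, two bidders of value $1$, and two worthless bidders who bid slightly above $1$. The optimal welfare is $2$. If the valuable bidders bid $0$, the revenue is about $1$, and a truthful bid gains only $\delta$. This is the loss recorded by \eqref{eq:old}.

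But these bids are not an equilibrium. Only one valuable bidder can occupy slot $3$, so the other would outbid her. Their competition raises the price of slot $2$, and with it the revenue. More generally, among the $k$ most valuable bidders, someone must be content to rank below the other $k-1$.

\paragraph{Our approach.}
We first attach a Lagrange multiplier to each ROI constraint. This splits the equilibrium condition across auctions, and it accounts for bidders who spend their surplus on overbidding. We then compare the optimal welfare with the revenue one bid level at a time. A deficit arises only at levels that lie in a gap between bids. The lowest of the top $k$ bidders could profit from such a gap, and this limits its length.

In a mixed equilibrium, the slot at which the gap occurs is random. Here we use independence: the number of bids above a level is a sum of independent Bernoulli variables, so its distribution is log-concave.

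\section{Bounding the Contribution of an Individual Auction}\label{sec:single}

For a profile $d$ with $s$ slots and for $p \ge 2$, define
\[
    g_p = \Bigl(d_p - d_{p+1} - \sum_{\ell=2}^{p} \sqrt{A\, d_\ell\, d_{p+1}}\Bigr)_+ .
\]
Note that $g_s = d_s$, and that $g_p = 0$ for $p > s$. For $2 \le k \le s$, define
\[
    e_k(d) = \max\left\{ \frac{d_s}{D_{s-1}},\ \ \max_{2 \le p < k} \frac{g_p}{D_{p-1}},\ \ \max_{k \le p \le q \le s-k} \frac{(g_p + d_{p+1})\, d_{q+k} - d_{p+1} d_{q+1}}{d_{p+1} D_{q-1}} \right\},
\]
where empty maxima are ignored. This section proves the following.

\begin{lemma}\label{lem:main}
    In every equilibrium there are numbers $V_{i,j} \ge 0$, with $\sum_j V_{i,j} \le \sum_j \bE[\val_{i,j}]$ for each $i$, such that for all $j$ and all $2 \le k \le s_j$,
    \[
        \opt_j \le A \sum_i V_{i,j} + (1 + e_k(d_j))\, \rev_j .
    \]
\end{lemma}

The three terms of $e_k$ have simple meanings. The first is the loss from the last slot, which may be sold for free. The second is the loss from a drop before slot $k$, and it vanishes unless the drop is steep. The third measures how far the profile is from log-concave from slot $k$ on. Since $g_p + d_{p+1} \le d_p$, its numerator is at most $d_p d_{q+2} - d_{p+1} d_{q+1}$.

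\subsection{Pricing the ROI constraint}

Fix an auction and a finite level $t \ge 0$. Let $N(t)$ count the bids strictly above $t$, and let $N_{-i}(t)$ be the same count without bidder $i$. Let $\pi_i(t)$ be the largest bid of another bidder that is at most $t$, or $0$ if there is none. Put
\[
    x_i(t) = \bE[d_{N_{-i}(t)+1}], \qquad \sigma_i(t) = \bE[d_{N_{-i}(t)+1}\,(t - \pi_i(t))].
\]
As a bid of $i$ decreases to $t$, its expected discount factor tends to $x_i(t)$ and its expected payment tends to $t x_i(t) - \sigma_i(t)$, by bounded convergence.

\begin{lemma}\label{lem:dual}
    In every equilibrium there are $u_{i,j}, V_{i,j} \ge 0$ and $w_{i,j} \in [v_{i,j},\infty]$, with $\sum_j V_{i,j} \le \sum_j \bE[\val_{i,j}]$, such that the following holds in each auction. If $v_i = 0$, then $u_i = V_i = 0$. Otherwise:
    \begin{enumerate}
        \item[(a)] $x_i(t) - (t x_i(t) - \sigma_i(t))/w_i \le u_i$ for all $t \ge 0$;
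        \item[(b)] almost every bid placed by $i$ wins an expected discount factor of at least $u_i$;
        \item[(c)] $V_i = 0$ if $u_i = 0$, while $w_i > v_i$ and $V_i = u_i v_i/(1 - v_i/w_i)$ if $u_i > 0$.
    \end{enumerate}
\end{lemma}

\begin{proof}
    Fix $i$, and let $W$ be her expected value in equilibrium. Consider the points $(\text{value} - W,\ \text{value} - \text{payment})$ given by her strategies of finite expected payment. They form a convex set that misses the open positive quadrant. By separation, there is $\beta \in [0,1]$ such that all these strategies satisfy
    \[
        \text{value} - \beta \cdot \text{payment} \le (1-\beta) W .
    \]
    Let $G_j \ge 0$ be the supremum of the expected ``value $-\ \beta \cdot$ payment'' in auction $j$, over bids of finite expected payment. Then $\sum_j G_j \le (1-\beta) W$. Her equilibrium strategy is feasible, so it achieves at least $(1-\beta)W$. Hence $\sum_j G_j = (1-\beta)W$, and almost every bid she places in auction $j$ attains $G_j$.

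    If $v_{i,j} = 0$, then $G_j = 0$. Otherwise set $u_{i,j} = G_j/v_{i,j}$ and $w_{i,j} = v_{i,j}/\beta$, which gives (a) and (b). If $\beta < 1$, set $V_{i,j} = G_j/(1-\beta)$. If $\beta = 1$, all $G_j$ vanish and we set $V_{i,j} = 0$.
\end{proof}

From now on we fix one auction. If $w_i = \infty$, replace it by a large finite number and define $V_i$ by (c). Properties (a) and (b) persist, and $V_i$ changes by an arbitrarily small amount. So it suffices to treat finite $w_i$, for which (a) reads
\begin{equation}\label{eq:dev}
    (w_i - t)\, x_i(t) + \sigma_i(t) \le u_i w_i .
\end{equation}

\begin{lemma}\label{lem:bidder}
    Fix a bidder, drop her index, and let $c > 0$.
    \begin{enumerate}
        \item[(i)] $c v - V \le \int_0^\infty \bigl(c - \sqrt{c\, x(t)}\bigr)_+\, dt$.
        \item[(ii)] Suppose $0 < u \le c$, and put $\rho = \sqrt{c/u}$ and $\tau = w(1 - 1/\rho)$. Then
        \[
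            c v - V \le \tau (c - x(\tau)) - (\rho - 1)\sigma(\tau), \qquad \sigma(\tau) \le u\tau, \qquad x(\tau) \le \sqrt{cu}.
        \]
    \end{enumerate}
\end{lemma}

\begin{proof}
    If $u = 0$, then $x(t) = 0$ for $t < v$, and (i) follows. If $u > c$, then $V \ge cv$, and (i) is trivial. So let $0 < u \le c$. With $y = w - v > 0$,
    \[
        cv - V = w(c+u) - cy - uw^2/y \le w(\sqrt c - \sqrt u)^2 .
    \]
    The right side equals $\int_0^w \bigl(c - \sqrt{cuw/(w-t)}\bigr)_+ dt$. Since $x(t) \le uw/(w-t)$ by \eqref{eq:dev}, this proves (i).

    The right side also equals $c\tau - (\rho-1)uw$. We have $(\rho-1)(w-\tau) = \tau$, so multiplying \eqref{eq:dev} at $t = \tau$ by $\rho - 1$ gives $\tau x(\tau) + (\rho-1)\sigma(\tau) \le (\rho-1)uw$. This is the first claim of (ii). The second follows from \eqref{eq:dev} and $\sigma(\tau) \le \tau x(\tau)$. The third is $x(\tau) \le uw/(w-\tau) = u\rho$.
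\end{proof}

\subsection{The lowest of the top $k$ bidders}

Relabel the bidders so that $v_1 \ge v_2 \ge \cdots$, and fix $2 \le k \le s$. Call bidders $1, \dots, k$ \emph{members} and the others \emph{outsiders}. Let $M(t)$ count the outsiders who bid above $t$. Let $z_0$ be the smallest essential infimum of a member's bid.

\begin{lemma}\label{lem:low}
    Some member $\iota$ satisfies $u_\iota \le d_k$, and $u_\iota \le \bE[d_{M(t)+k}]$ for all $t > z_0$.
\end{lemma}

\begin{proof}
    If some members bid $z_0$ with positive probability, let $\iota$ be the one who loses ties to the rest of them. Her bid $z_0$ almost surely ranks below all other members. Otherwise $z_0 < \infty$, and we let $\iota$ be a member with essential infimum $z_0$. She bids in $(z_0, z_0+\eps)$ with positive probability, and such a bid ranks below all other members with probability tending to $1$ as $\eps \to 0$.

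    In both cases, for small $\eps$, these bids also rank below the $M(t)$ outsiders who bid above $t$. Now apply Lemma~\ref{lem:dual}(b).
\end{proof}

\subsection{Charging level by level}

Let $B$ be any number with
\begin{equation}\label{eq:B}
    B - 1 \ge \frac{d_s}{D_{s-1}}, \qquad B - 1 \ge \frac{g_p}{D_{p-1}} \quad (2 \le p < k).
\end{equation}
Write $u = u_\iota$, and assume $u > 0$ until Lemma~\ref{lem:charge} has been proved. Put $c = d_{\max\{\iota,2\}}$ and $\theta = d_\iota/c$, so that $u \le d_k \le c$ and $1 \le \theta \le A$. Let $\rho$ and $\tau$ be given by Lemma~\ref{lem:bidder}(ii) for bidder $\iota$.

For each level $t$, define the random variable $\Phi(t) = \sum_{\ell \le s} \phi_\ell(t)$, where
\[
    \phi_\ell(t) = \Bigl(d_\ell - \sqrt{A\, d_\ell\, d_{N_{-\ell}(t)+1}}\Bigr)_+ \quad (\ell \ne \iota), \qquad
    \phi_\iota(t) = \one[t < \tau]\; \theta\,\bigl(c - d_{N_{-\iota}(\tau)+1}\bigr).
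\]
For each $\ell \ne \iota$, apply Lemma~\ref{lem:bidder}(i) with the constant $d_\ell/A$, and then Jensen's inequality for the convex function $y \mapsto (d_\ell - \sqrt{A d_\ell y})_+$. For $\iota$, apply Lemma~\ref{lem:bidder}(ii). Summing gives
\begin{equation}\label{eq:layers}
    \opt - A \sum_i V_i \le \int_0^\infty \bE[\Phi(t)]\, dt - (\rho-1)\,\sigma_\iota(\tau).
\end{equation}
The price of slot $\ell$ exceeds $t$ exactly when $N(t) \ge \ell+1$. Hence
\begin{equation}\label{eq:rev}
    \rev = \int_0^\infty \bE[D_{N(t)-1}]\, dt .
\end{equation}
For $t < \tau$, let $\cE_t$ be the event that no member other than $\iota$ bids above $t$ and no outsider bids in $(t,\tau]$. This is the event that $t$ lies in a gap.

\begin{lemma}\label{lem:charge}
    For $t \ge \tau$ we have $\Phi(t) \le B D_{N(t)-1}$. For $t < \tau$,
    \[
        \Phi(t) \le B D_{N(t)-1} - (B-1) D_{M(t)-1} \one[M(t) \ge k,\, M(\tau) < s] + g_{M(t)} \one[\cE_t,\, k \le M(t) < s].
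    \]
\end{lemma}

\begin{proof}
    Let $p = N(t)$. We always have $\phi_\ell \le d_\ell$, and $\phi_\ell \le 0$ for $\ell > p$. If $p \le 1$, then also $\phi_1 \le 0$, because $A d_2 \ge d_1$ and $c \le d_2$. So both claims hold for $p \le 1$. Let $p \ge 2$.

    We first show that
    \begin{equation}\label{eq:gp}
        \Phi(t) \le D_{p-1} + g_p .
    \end{equation}
    This is clear for $p > s$. Otherwise, each $\ell \le p$ other than $\iota$ has $\phi_\ell \le d_\ell - \min\{d_\ell, \sqrt{A d_\ell d_{p+1}}\}$. If $\iota \le p$, then $\phi_\iota \le d_\iota - d_{p+1}$. If one of the minima equals $d_\ell$, then $\Phi(t) \le D_p - d_\ell \le D_{p-1}$. If none does, the subtracted terms add up to at least $d_{p+1} + \sum_{\ell=2}^p \sqrt{A d_\ell d_{p+1}}$. This proves \eqref{eq:gp}. By \eqref{eq:B}, it settles the case $p < k$, in which both indicators vanish.

    Now let $p \ge k$. In each of the following situations, some member $\ell$ has $\phi_\ell \le d_\ell - d_p$.
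    \begin{itemize}
        \item $t \ge \tau$. Then $\phi_\iota = 0$.
        \item A member $\ell \ne \iota$ bids above $t$. Then $N_{-\ell}(t) = p-1$.
        \item $t < \tau$, and either $\iota$ bids above $t$ or an outsider bids in $(t,\tau]$. Then $N_{-\iota}(\tau) \le p-1$.
    \end{itemize}
    In these situations $\Phi(t) \le D_{p-1}$, which suffices because $M(t) \le p$. Otherwise $\cE_t$ holds and $p = M(t) = M(\tau)$. For $p < s$ the claim is then \eqref{eq:gp}. For $p \ge s$ it follows from $\Phi(t) \le D_s \le B D_{s-1}$.
\end{proof}

We can now dispose of the case $u = 0$. In that case take $\tau = v_\iota$ and $\phi_\iota(t) = d_\iota \one[t < \tau]$, so that \eqref{eq:layers} holds without its last term. For $t < \tau$ we have $x_\iota(t) = 0$, so $N(t) \ge s$ almost surely and $\Phi(t) \le D_s \le B D_{N(t)-1}$. For $t \ge \tau$ the proof above is unchanged. Thus \eqref{eq:B} alone gives $\opt \le A \sum_i V_i + B \cdot \rev$. We return to $u > 0$.

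\subsection{Bounding the gaps}

For $p \ge 0$, put
\[
    \bar d_p = d_{\max\{p,k\}}, \qquad f_p = \bar d_{p+1} + g_p \one[k \le p < s], \qquad \text{so that } f_p \le \bar d_p \le d_k .
\]
Fix $t < \tau$ with $\Pr[\cE_t] > 0$. This forces $t \ge z_0$, and we ignore the single level $t = z_0$. Let $Z$ be the distribution of $M(t)$, and let $R$ be its distribution given $\cE_t$. Define
\begin{gather*}
    L(t) = \sum_p R_p f_p, \qquad X(t) = \sum_p R_p \bar d_{p+1}, \\
    S(t) = (B-1)\, \bE\bigl[D_{M(t)-1} \one[M(t) \ge k,\, M(\tau) < s]\bigr].
\end{gather*}
The definition of $S(t)$ applies to all $t < \tau$. Let $h(t) = \bE[\bar d_{M(\tau)+1} \one[\cE_t]]$, which equals $\Pr[\cE_t] X(t)$. On $\cE_t$ we have $N_{-\iota}(\tau) = M(\tau)$ and $\pi_\iota(\tau) \le t$. Therefore
\begin{equation}\label{eq:h}
    \int_0^\tau h(t)\, dt \le \sigma_\iota(\tau) \le u\tau .
\end{equation}
Combining \eqref{eq:layers}, \eqref{eq:rev}, \eqref{eq:h} and Lemma~\ref{lem:charge}, we obtain
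\begin{equation}\label{eq:star}
    \opt - A \sum_i V_i \le B \cdot \rev - \int_0^\tau S(t)\, dt + \int_0^\tau \Pr[\cE_t]\,\bigl(L(t) - \rho X(t)\bigr)\, dt ,
\end{equation}
where the last integrand is $0$ when $\Pr[\cE_t] = 0$.

\begin{lemma}\label{lem:ratio}
    We have $X(t) \ge \bE[\bar d_{M(t)+1}]$ and $L(t) - \rho X(t) \le \Gamma(t)/u$, where
    \[
        \Gamma(t) = \sum_{k \le p \le q \le s-k} R_p Z_q\, \bigl(f_p d_{q+k} - d_{p+1} d_{q+1}\bigr)_+ .
    \]
\end{lemma}

\begin{proof}
    Both $R$ and $Z$ are distributions of sums of independent Bernoulli variables, one for each outsider. An outsider with bid $b$ has success probability $\Pr[b > t]$ under $Z$. Under $R$ she has success probability $\Pr[b > \tau \mid b \notin (t,\tau]]$, which is no larger.

    We use two standard facts about such sums. Their distributions are log-concave and are supported on intervals. Raising the success probabilities increases them in the likelihood ratio order, and hence stochastically~\citep[Theorem~1.C.9]{ss}. Here the former order means that $R_q Z_p \le R_p Z_q$ for $p \le q$. These facts give
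    \begin{equation}\label{eq:minor}
        R_{q+1} Z_{p-1} \le R_p Z_q \qquad (1 \le p \le q).
    \end{equation}
    Indeed, if the left side is positive, then stochastic dominance shows that both supports contain $\{p-1, \dots, q+1\}$. Then $R_{q+1}/R_q \le R_p/R_{p-1} \le Z_p/Z_{p-1}$, so $R_{q+1} Z_{p-1} \le R_q Z_p \le R_p Z_q$.

    Let $Y_1 = \sum_q Z_q \bar d_{q+1}$ and $Y_k = \sum_q Z_q \bar d_{q+k}$. Stochastic dominance and Lemma~\ref{lem:low} give $X \ge Y_1 \ge Y_k \ge u$. We claim that
    \begin{equation}\label{eq:pair}
        L Y_k - X Y_1 = \sum_{p,q \ge 0} R_p Z_q \bigl(f_p \bar d_{q+k} - \bar d_{p+1} \bar d_{q+1}\bigr) \le \Gamma .
    \end{equation}
    The terms with $p = 0$ or $q = p-1$ are nonpositive. The remaining terms split into pairs $(p,q)$ and $(q+1,p-1)$ with $1 \le p \le q$. Let $y = f_p \bar d_{q+k} - \bar d_{p+1} \bar d_{q+1}$ be the bracket of the first term. Since $k \ge 2$, the bracket of the second is
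    \[
        f_{q+1} \bar d_{p-1+k} - \bar d_{q+2} \bar d_p \le \bar d_{q+1} \bar d_{p+1} - \bar d_{q+k} f_p = -y .
    \]
    By \eqref{eq:minor}, the pair contributes at most $(R_p Z_q - R_{q+1} Z_{p-1})\, y \le R_p Z_q\, y_+$. Moreover $y \le 0$ if $p < k$ or $q > s-k$. This proves \eqref{eq:pair}.

    Finally, $L \le d_k$ and \eqref{eq:pair} give
    \[
        \frac{L}{X} \le \min\left\{ \frac{d_k}{Y_1},\ \frac{Y_1}{u} + \frac{\Gamma}{uX} \right\} \le \sqrt{\frac{d_k}{u}} + \frac{\Gamma}{uX} \le \rho + \frac{\Gamma}{uX}. \qedhere
    \]
\end{proof}

\begin{lemma}\label{lem:cheb}
    Suppose $B$ satisfies \eqref{eq:B}, and $\Gamma(t) \le X(t) S(t)$ for all $t \in (z_0,\tau)$ with $\Pr[\cE_t] > 0$. Then $\opt \le A \sum_i V_i + B \cdot \rev$.
\end{lemma}

\begin{proof}
    By Lemma~\ref{lem:ratio}, the last integral in \eqref{eq:star} is at most $\frac1u \int_0^\tau h S$. We may assume $\tau > 0$. On $[0,\tau)$, the function $h$ is nondecreasing and $S$ is nonincreasing. Chebyshev's integral inequality and \eqref{eq:h} give
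    \[
        \frac1u \int_0^\tau h S \le \frac{1}{u\tau} \int_0^\tau h \int_0^\tau S \le \int_0^\tau S . \qedhere
    \]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
    Take $B = 1 + e_k(d)$, which satisfies \eqref{eq:B}. The case $u = 0$ was settled above. If $u > 0$, the definition of $e_k$ gives
    \[
        \Gamma(t) \le \sum_{k \le p \le q \le s-k} R_p Z_q\, d_{p+1} (B-1) D_{q-1} \le X(t) S(t),
    \]
    where we used that $M(t) \le s-k$ implies $M(\tau) < s$. Apply Lemma~\ref{lem:cheb}.
\end{proof}

\section{Aggregating the Contributions of All Auctions}

We can now state and prove the main result.

\begin{theorem}\label{thm:main}
    For any profiles $d_1, \dots, d_m$,
    \[
        \poa \ge \Bigl( A + 1 + \max_{j \in [m]}\ \min_{2 \le k \le s_j} e_k(d_j) \Bigr)^{-1}.
    \]
\end{theorem}

\begin{proof}
    Let $W$ be the welfare of an equilibrium. Lemma~\ref{lem:main} gives $\sum_{i,j} V_{i,j} \le W$, and the ROI constraints give $\sum_j \rev_j \le W$. Sum the inequality of Lemma~\ref{lem:main} over $j$, using the best $k$ in each auction.
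\end{proof}

\paragraph{Simplified forms.}
Choosing $k$ suitably gives simpler statements. Their exactness claims use the hard instance of Theorem~\ref{thm:hard} below.

\begin{corollary}\label{cor:compare}
    Theorem~\ref{thm:main} is never weaker than the bound of~\citep{source}. It is strictly stronger unless the maximum in \eqref{eq:old} is attained at the last slot of some auction. For $m \ge s$ identical auctions, \eqref{eq:old} is exact if and only if its maximum is attained at $p = s$.
\end{corollary}

\begin{proof}
    Take $k = s$, so that $e_k(d) = \max_{2 \le p \le s} g_p/D_{p-1}$. The term $p = s$ is positive and agrees with \eqref{eq:old}. Let $p < s$. If $d_p \le A d_{p+1}$, then $\sqrt{A d_p d_{p+1}} \ge d_p$, so $g_p = 0$. Otherwise $\sqrt{A d_p d_{p+1}} > A d_{p+1}$, so $g_p < d_p - A d_{p+1}$. The last claim now follows from Theorem~\ref{thm:hard}.
\end{proof}

\begin{corollary}\label{cor:exact}
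    Suppose that each profile satisfies one of the following conditions:
    \begin{enumerate}
        \item[(i)] $d_{p+1}^2 \ge d_p d_{p+2}$ for all $2 \le p \le s-2$;
        \item[(ii)] $d_p/d_{p+1} \le \max\{A, (p-1)^2+1\}$ for all $2 \le p \le s/2$.
    \end{enumerate}
    Then $1/\poa \le A + \max_j D_{j,s_j}/D_{j,s_j-1}$. Equality holds if some auction $j$ attaining the maximum is accompanied by $s_j - 1$ other auctions $j'$ with $d_{j',1}/d_{j',2} = A$. In particular, \eqref{eq:exact} holds for $m \ge s$ identical auctions.
\end{corollary}

\begin{proof}
    Under (i), take $k = 2$. The third term of $e_2$ is nonpositive, because $d_p d_{q+2} \le d_{p+1} d_{q+1}$ for $2 \le p \le q$.

    Under (ii), take $k = \lfloor s/2 \rfloor + 1$, so that the third term is absent. Let $2 \le p < k$ and $y = d_p/d_{p+1}$. If $y \le A$, then $g_p = 0$ as above. If $y \le (p-1)^2+1$, then $(p-1)\sqrt y \ge y - 1$, and again $g_p = 0$.

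    In both cases $e_k(d) = d_s/D_{s-1}$. Apply Theorems~\ref{thm:main} and~\ref{thm:hard}.
\end{proof}

Condition (i) is vacuous for $s \le 3$. Condition (ii) holds for every log-convex profile, since then $d_p/d_{p+1} \le d_1/d_2$ for all $p < s$.

\section{Tightness of the Bound}

Our hard instances use \emph{blockers}, who place deterministic bids in \emph{core} auctions where they have no value. Their payments are funded as in~\citep{source}.

Suppose a blocker pays $P_i > 0$ in total. Give her a \emph{side auction} whose profile $d'$ has $d'_1/d'_2 = A$. There she has value $P_i/d'_2$ and bids $\eps$. A new bidder has value $\eps$ and bids $\infty$. All values and bids that we do not specify are $0$. The new bidder wins the best slot and pays her value. The blocker wins slot $2$ for free and receives value $P_i$, and she cannot win slot $1$ at a finite price. So both play feasible best responses. If the blockers pay $P$ in total, the side auctions add $P + O(\eps)$ to the welfare and at least $AP$ to the optimal welfare.

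\begin{theorem}\label{thm:hard}
    Suppose one auction has a profile $d$ with $s$ slots, and $s-1$ other auctions $j'$ have $d_{j',1}/d_{j',2} = A$. Then $1/\poa \ge A + D_s/D_{s-1}$.
\end{theorem}

\begin{proof}
    The core is the auction with profile $d$. In it, $s$ blockers bid $1+\eps$, and $s$ other bidders have value $1$ and bid $0$. Every slot would cost the latter bidders more than it is worth, and they have no value elsewhere, so they play best responses. The first $s-1$ blockers pay $P = (1+\eps) D_{s-1}$ in total, and the last pays nothing. The welfare is $P + O(\eps)$, and the optimal welfare is at least $AP + D_s$. Let $\eps \to 0$.
\end{proof}

\paragraph{A steep drop.}
The last theorem shows that \eqref{eq:exact} can fail. It also shows that the factor $d_{2k}/d_{k+1}$, which appears in $e_k$ at $p = q = k$, is the relevant one.

\begin{theorem}\label{thm:cliff}
    Fix $2 \le k < s$ and $d_1 \ge \dots \ge d_k > 0$ with $g_p = 0$ for $2 \le p < k$, a condition that is vacuous for $k = 2$. Fix $a_1 \ge \dots \ge a_{s-k} > 0$, and let $d_{k+\ell} = \delta a_\ell$. Put $r = d_{2k}/d_{k+1} \in [0,1]$, which does not depend on $\delta$. For $m \ge 2s$ auctions with this profile,
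    \[
        \lim_{\delta \to 0} \frac{1}{\poa} = A + \frac{D_k}{D_k - r d_k}.
    \]
\end{theorem}

For instance, the PoA of $(1,1,\delta,\delta)$ tends to $1/3$, whereas \eqref{eq:exact} would give $1/2$.

\begin{proof}
    If $r = 0$, then $2k > s$ and $e_k(d) = d_s/D_{s-1} \to 0$, so Theorems~\ref{thm:main} and~\ref{thm:hard} suffice. Let $r > 0$. Constants in $O(\cdot)$ depend only on the fixed data.

    \paragraph{The hard instance.}
    Put $u = d_{2k}$ and $\eta = \sqrt\delta$, with $\delta$ so small that $\eta < r$. We use $s$ blockers, and $k$ further bidders named $k+1, \dots, 2k$, who win ties in this order and against everybody else.

    In the main auction, $k$ of the blockers bid $1$, and each of the further bidders has value $1-\eta$. Bidder $k+1$ bids $1-r$, and bidder $\ell > k+1$ bids $1 - u/d_{\ell-1}$. Thus bidder $\ell$ wins slot $\ell$ and pays $d_\ell - u$.

    Each bidder $\ell$ also has a core auction of her own. Let $\gamma_\ell = (u - \eta d_\ell)/(\eta d_1) > 0$. In that auction she has value $(1-\eta)\gamma_\ell$ and bids $\infty$, while all $s$ blockers bid $\gamma_\ell$. Her total value and her total payment both equal $(1-\eta)u/\eta$.

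    To see that this is a best response, consider the quantity $\text{value}/(1-\eta) - \text{payment}$. In the main auction, slots $1, \dots, k$ would cost her $1$ per unit of discount, and any slot $\ell' > k$ would cost her at least $1 - u/d_{\ell'}$ per unit. So the quantity is at most $u$ there. It is at most $0$ in every other auction. Hence no feasible strategy has value above $(1-\eta)u/\eta$.

    The blockers pay $P = D_k - r d_k + O(\sqrt\delta)$ in total, and we fund them with at most $s$ side auctions. This uses at most $1 + k + s \le 2s$ auctions. As $\eps \to 0$, the welfare tends to $P + O(\sqrt\delta)$, while the optimal welfare is at least $AP + (1-\eta)D_k$. This proves that the lower limit is at least the claimed value.

    \paragraph{The welfare guarantee.}
    Fix $\eta \in (0,\frac12)$, and use the notation of Section~\ref{sec:single} with this $k$ and with $B = 1+\eta$. For small $\delta$, \eqref{eq:B} holds. In particular $\opt \le A\sum_i V_i + (1+\eta)\rev$ if $u = u_\iota$ is $0$. There are two other cases.

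    Suppose $u > (1+\eta) d_{2k}$, and let $t \in (z_0,\tau)$ with $\Pr[\cE_t] > 0$. Lemma~\ref{lem:low} gives
    \[
        \eta\, d_{2k} < d_{k+1} \Pr[M(t) < k] + d_k Z_0 .
    \]
    So $\Pr[M(t) < k] \ge \eta r/2$ or $Z_0 \ge \eta d_{2k}/(2d_k)$. In the latter case, $Z_1/Z_0$ is the sum of the odds of the Bernoulli variables, which is at least $\ln(1/Z_0)$. Then $\Pr[M(t) < k] \ge Z_0(1 + \ln(1/Z_0))$, and this function of $Z_0$ is increasing on $(0,1]$. Lemma~\ref{lem:ratio} gives $X(t) \ge d_k \Pr[M(t) < k]$. In both cases, therefore, $X(t) \ge d_{2k}/\eta$ once $\delta$ is below a threshold that depends only on $\eta$ and the fixed data. It follows that
    \[
        \Gamma(t) \le d_k d_{2k} \Pr[k \le M(t) \le s-k] \le \frac{d_{2k}}{\eta}\, S(t) \le X(t) S(t).
    \]
    Lemma~\ref{lem:cheb} again gives $\opt \le A\sum_i V_i + (1+\eta)\rev$.

    Suppose instead that $0 < u \le (1+\eta) d_{2k}$. Let $\mathcal F_t$ be the event that $N_{-\iota}(\tau) = k$ and $\pi_\iota(\tau) \le t$. By Lemma~\ref{lem:bidder}(ii),
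    \[
        \lambda := \int_0^\tau \Pr[\mathcal F_t]\, dt \le \frac{\sigma_\iota(\tau)}{d_{k+1}} \le (1+\eta) r \tau, \qquad
        \Pr[N_{-\iota}(\tau) < k] \le \frac{x_\iota(\tau)}{d_k} = O(\sqrt\delta).
    \]
    For $t < \tau$, we have $N(t) \ge k$ on $\mathcal F_t$, and $N(t) \ge k+1$ outside these two events. So \eqref{eq:rev} gives
    \[
        \rev \ge \tau\bigl(D_k - (1+\eta) r d_k - O(\sqrt\delta)\bigr).
    \]
    Since $\rho \ge 1$, $g_k \le d_k$, and $g_p \le d_{k+1}$ for $p > k$, the last integral in \eqref{eq:star} is at most $d_k \lambda + d_{k+1}\tau$. Hence
    \[
        \opt \le A \sum_i V_i + \left( 1 + \eta + \frac{(1+\eta) r d_k + O(\delta)}{D_k - (1+\eta) r d_k - O(\sqrt\delta)} \right) \rev .
    \]
    This inequality is now established in all cases. Sum it over the auctions as in Theorem~\ref{thm:main}, let $\delta \to 0$, and then let $\eta \to 0$.
\end{proof}

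\end{document}
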